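\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\trop}{\mathbb{T}}
\newcommand{\plac}[1]{\mathbb{P}_{#1}}
\numberwithin{equation}{section}

\begin{document}
\title[Column Insertion and Tropical Representations]{Column Insertion and Tropical Representations of Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson and Kambites proved that each plactic monoid of finite rank is faithfully represented by upper triangular tropical matrices. We give a short, self-contained proof of their theorem, for the same matrices. The main observation is that the entries of these matrices are computed by inserting letters into a single column. This reduces the Knuth relations to one comparison between two words of length two, and allows a tableau to be recovered from its matrix row by row. We deduce the known consequences for semigroup identities. We also shorten the proof of their converse result, that the identities of the plactic monoid of rank $n$ all hold for $n \times n$ upper triangular tropical matrices.
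\end{abstract}

The \textit{plactic monoid} $\plac{n}$ is the set of Young tableaux with entries at most $n$, multiplied by means of Schensted's insertion algorithm \cite{Schensted}. Its presentation by relations of length three is due to Knuth \cite{Knuth}, and since the work of Lascoux and Sch\"utzenberger \cite{LS} it has been a standard tool in algebraic combinatorics. Kubat and Okni\'nski \cite{KO} found a non-trivial semigroup identity which holds in $\plac{3}$, and conjectured that there is one in every finite rank.

Matrices over the \textit{tropical semiring} offer a route to such identities, because the upper triangular ones of any fixed size are known to satisfy some \cite{Izhakian14, Okninski}. Faithful representations of $\plac{3}$ by matrices of this kind were found by Izhakian \cite{Izhakian19} and by Cain \textit{et al} \cite{Cain}, and Izhakian asked what happens in higher rank. Johnson and Kambites \cite[Theorem 2.8]{JK} settled both his question and the conjecture, by constructing a faithful upper triangular representation $\rho_n$ of $\plac{n}$ with rows and columns indexed by the subsets of $\{1, \dots, n\}$. Later work, such as \cite{Aird, JM}, builds on their results, and we know of no other proof of this theorem in arbitrary rank.

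The proof in \cite{JK} describes each matrix entry as a maximum over chains of subsets. The Knuth relations are checked by rebuilding a chain for one side of a relation from a chain for the other, which takes an exchange lemma and four further constructions, chosen according to the positions of the letters in the subsets. Faithfulness needs another chain, made by completing the columns of a tableau to a common height.

Our purpose is to show that none of these constructions is needed. Among the sets which lie above a given set and contain a given letter there is a \emph{least} one, and it is obtained by inserting the letter as in Schensted's column algorithm. So there is always a canonical best chain, and we never have to choose or modify one. The Knuth relations then follow from two evident rules for inserting a pair of letters, and faithfulness follows by inserting the rows of a tableau in turn. The only outside fact used is that every element of $\plac{n}$ is represented by a tableau.

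Several ingredients are borrowed. The representation, the choice of entries used to recover a tableau, and the upper bound in Lemma~\ref{lem_rows} come from \cite{JK}. That lemma is a form of Greene's theorem \cite{Greene}, which we do not assume. Our insertion is a mirror image of the action on columns by which Abram and Reutenauer \cite{AR} define the \textit{stylic monoid}, a finite quotient of $\plac{n}$ whose own tropical representations were studied by Aird and Ribeiro \cite{AiR}. What appears to be new is that this action computes $\rho_n$, together with the proof that results.

Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_rep} contains the whole proof of the representation theorem. The remaining two sections are supplementary: Section~\ref{sec_ident} deduces that $\plac{n}$ satisfies identities, with the same bound as in \cite{JK}, and Section~\ref{sec_converse} gives a shorter proof of the converse result \cite[Theorem 4.4]{JK}. Our descriptions of \cite{JK}, and its numbering, refer to the arXiv version.

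\section{Preliminaries}\label{sec_prelim}

Let $[p,q]$ be the set of integers $i$ with $p \leq i \leq q$, and let $[n] = [1,n]$. The free monoid over an alphabet $\Sigma$ is $\Sigma^*$, its identity is $\epsilon$, and $\Sigma^+ = \Sigma^* \setminus \{\epsilon\}$. A word $w$ has letters $w_1, \dots, w_{|w|}$, of which $|w|_s$ are equal to $s$. A \textit{scattered subword} of $w$ is a word obtained by deleting some (possibly none or all) of its letters.

The monoid $\plac{n}$ is the quotient of $[n]^*$ by the \textit{Knuth relations}
\begin{align}
bca &= bac \qquad (a < b \leq c), \label{K1} \\
cab &= acb \qquad (a \leq b < c). \label{K2}
\end{align}
A \textit{tableau} is a finite stack of left-aligned rows of letters from $[n]$, each row non-decreasing and no longer than the row beneath it, whose columns strictly increase upwards. Row $1$ is the lowest, so the entries of row $i$ are at least $i$. The \textit{row reading} of a tableau is the concatenation of its rows, beginning with the highest. Every element of $\plac{n}$ is represented by the row reading of a tableau \cite{Knuth}, \cite[Section 2.1]{Fulton}.

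The tropical semiring $\trop$ is $\mathbb{R} \cup \{-\infty\}$ with maximum as its addition and $+$ as its multiplication, so that matrices multiply by the rule $(AB)_{p,q} = \max_r (A_{p,r} + B_{r,q})$. An empty maximum is $-\infty$. The $d \times d$ matrices with $-\infty$ everywhere below the diagonal form the semigroup $UT_d(\trop)$.

\section{Tropical Representations from Column Insertion}\label{sec_rep}

Fix $n \geq 1$. We list the elements of a set $S \subseteq [n]$ as $S^1 < S^2 < \cdots$, and write $S \leq T$ if $|S| = |T|$ and $S^i \leq T^i$ for all $i$. To each letter $x \in [n]$, Johnson and Kambites assign the matrix, indexed by the subsets of $[n]$, with entries
$$\rho_n(x)_{P,Q} \ = \ \begin{cases}
1 & \textrm{if some $S$ with $P \leq S \leq Q$ contains $x$;} \\
0 & \textrm{if $P \leq Q$ but there is no such $S$;} \\
-\infty & \textrm{if $P \nleq Q$.}
\end{cases}$$
The matrix $\rho_n(\epsilon)$ has entry $0$ where $P \leq Q$, and $-\infty$ elsewhere. The entry $\rho_n(x)_{P,Q}$ cannot increase when $P$ is raised or $Q$ is lowered, so the idempotent $\rho_n(\epsilon)$ is a two-sided identity for each $\rho_n(x)$. Hence $\rho_n$ extends to a semigroup morphism on $[n]^*$. If we list the subsets in order of the sums of their elements, then it takes values in $UT_{2^n}(\trop)$.

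For $S \subseteq [n]$ and $x \in [n]$ we define
$$S \cdot x \ = \ \textrm{the set $S$ with its largest element $\leq x$ replaced by $x$.}$$
If $S$ has no element $\leq x$ we put $S \cdot x = \top$, where $\top$ is a new symbol which lies strictly above every set and satisfies $\top \cdot x = \top$. Words act one letter at a time, from left to right. For instance, $\{1,2,5\} \cdot 43 = \{1,4,5\} \cdot 3 = \{3,4,5\}$, while $\{3,4,5\} \cdot 2 = \top$. Note that $S \leq S \cdot x$, and that $S \cdot x$ contains $x$ unless it is $\top$.

\begin{lemma}\label{lem_least}
If $S \leq T \subseteq [n]$ and $x \in T$ then $S \cdot x \leq T$. Hence $\rho_n(x)_{S,Q} = 1$ if and only if $S \cdot x \leq Q$.
\end{lemma}
\begin{proof}
Say $x = T^j$. Then $S^j \leq x$, so $x$ replaces an element $S^i$ with $i \geq j$. The set $S \cdot x$ has $x \leq T^i$ in position $i$, and agrees with $S$ in the other positions. The second statement follows from the first and the definition of $\rho_n(x)$.
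\end{proof}

\begin{lemma}\label{lem_entries}
For all $w \in [n]^*$ and $P, Q \subseteq [n]$,
$$\rho_n(w)_{P,Q} \ = \ \max \{ |u| : u \textrm{ is a scattered subword of $w$ and } P \cdot u \leq Q \}.$$
\end{lemma}
\begin{proof}
This holds for $w = \epsilon$. Assume it for $w$, let $x \in [n]$, and let $u$ range over the scattered subwords of $w$ with $P \cdot u \neq \top$. Since $\rho_n(x)_{R,Q}$ cannot increase when $R$ is raised,
$$\rho_n(wx)_{P,Q} \ = \ \max_u \max_{R \geq P \cdot u} \big( |u| + \rho_n(x)_{R,Q} \big) \ = \ \max_u \big( |u| + \rho_n(x)_{P \cdot u, Q} \big).$$
By Lemma~\ref{lem_least}, the term indexed by $u$ is $|ux|$ if $P \cdot ux \leq Q$. Failing that, it is $|u|$ if $P \cdot u \leq Q$, and $-\infty$ otherwise. This is the formula for $wx$.
\end{proof}

\begin{lemma}\label{lem_knuth}
The morphism $\rho_n$ respects the Knuth relations.
\end{lemma}
\begin{proof}
For letters $a \leq c$ and a set $S$ we have two rules:
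\begin{itemize}
\item[(i)] if $S$ meets $[a+1,c]$ then $S \cdot ac = S \cdot ca$;
\item[(ii)] if $S$ misses $[a+1,c]$ then $S \cdot ac = S \cdot c$.
\end{itemize}
Indeed, in (i) the letter $c$ acts inside $[a+1,c]$ and the letter $a$ acts inside $[1,a]$, so they do not interfere. In (ii) the largest element $\leq c$, if there is one, is replaced by $a$, which is then replaced by $c$.

Now let $a < b \leq c$, and apply Lemma~\ref{lem_entries} to $bac$ and $bca$. The lists of scattered subwords of these words differ only in that one has $bac$ and $ac$ where the other has $bca$ and $ca$. Since $P \cdot b$ contains $b$ or is $\top$, rule (i) gives $P \cdot bac = P \cdot bca$. If $P$ meets $[a+1,c]$ then also $P \cdot ac = P \cdot ca$, and we are done. Otherwise, using (ii) twice,
$$P \cdot bc \ = \ P \cdot c \ = \ P \cdot ac \ \leq \ P \cdot ca.$$
So whenever $ac$ or $ca$ contributes to the maximum, the common subword $bc$ contributes as much. Thus $\rho_n$ respects \eqref{K1}.

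The relations \eqref{K2} follow by the usual symmetry. Put $x^* = n+1-x$, and let $*$ act elementwise on sets and by $w^* = w_{|w|}^* \cdots w_1^*$ on words. It reverses the order on sets, so $\rho_n(w^*)_{Q^*,P^*} = \rho_n(w)_{P,Q}$ holds for letters by definition, and hence for all words. Finally, $*$ interchanges \eqref{K1} and \eqref{K2}.
\end{proof}

\begin{lemma}\label{lem_rows}
Let $w$ be the row reading of a tableau and let $1 \leq k \leq m \leq n$. Then $\rho_n(w)_{[k],[m-k+1,m]}$ is the number $N_{k,m}$ of entries $\leq m$ in rows $1, \dots, k$.
\end{lemma}
\begin{proof}
The sets $\leq [m-k+1,m]$ are just the $k$-element subsets of $[m]$. By Lemma~\ref{lem_entries}, then, we seek the greatest length of a scattered subword $u$ of $w$ for which $[k] \cdot u$ is a subset of $[m]$.

Given such a $u$, the sets $S_j = [k] \cdot u_1 \cdots u_j$ form an ascending chain of $k$-element subsets of $[m]$, with $u_j \in S_j$. If $j < l$ and $u_j > u_l$, then $S_j \leq S_l$ forces the position of $u_l$ in $S_l$ to be lower than that of $u_j$ in $S_j$. So $u$ has no strictly decreasing scattered subword of length $k+1$. Each column of the tableau appears in $w$ in strictly decreasing order, so from a column with $h$ entries $\leq m$ the word $u$ takes at most $\min(h,k)$ letters. Summing over the columns gives $|u| \leq N_{k,m}$.

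For equality take $u = r_k \cdots r_1$, where $r_i$ is the (possibly empty) word formed by the entries $\leq m$ in row $i$. If a set $S$ contains $[i]$, then $S \cdot r_i$ is a set containing $[i-1]$. This is because each letter $x$ of $r_i$ finds an element of $[i,x]$ in the current set: the first letter finds $i$, and each later letter finds its predecessor in $r_i$. Applying this for $i = k, \dots, 1$ shows that $[k] \cdot u \neq \top$. As all the letters of $u$ are at most $m$, it is a subset of $[m]$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.8]{JK}}]\label{thm_main}
For every $n \geq 1$, the morphism $\rho_n$ induces a faithful representation of $\plac{n}$ in $UT_{2^n}(\trop)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_knuth}, $\rho_n$ is well defined on $\plac{n}$. Represent an element by the row reading $w$ of a tableau. The number of entries $\leq m$ in row $k$ is zero if $k > m$, and is otherwise $N_{k,m} - N_{k-1,m}$, where $N_{0,m} = 0$. By Lemma~\ref{lem_rows}, the matrix $\rho_n(w)$ determines all these numbers. They determine the rows of the tableau, and hence $w$.
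\end{proof}

\begin{remark}
It is known that insertion into a column respects the Knuth relations \cite{AR}. This alone would not give Lemma~\ref{lem_knuth}, since the two sides of a relation have different scattered subwords. Rule (ii) is what shows that the difference does not affect the maximum.
\end{remark}

\section{From Tropical Identities to Plactic Ones}\label{sec_ident}

A semigroup satisfies the \textit{identity} $w = v$, where $w, v \in \Sigma^+$ for a finite alphabet $\Sigma$, if $\sigma(w) = \sigma(v)$ for every morphism $\sigma$ from $\Sigma^+$ to it. The identity is \textit{non-trivial} if $w$ and $v$ are different words. For every $d$, the semigroup $UT_d(\trop)$ satisfies a non-trivial identity \cite{Izhakian14, Okninski}. We recall how Theorem~\ref{thm_main} transfers these identities to $\plac{n}$, following \cite[Section 3]{JK} and \cite[Theorem 5.3]{DJK}.

\begin{corollary}\label{cor_ident}
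Every identity of $UT_d(\trop)$, where $d = \lfloor n^2/4 \rfloor + 1$, holds in $\plac{n}$. In particular, $\plac{n}$ satisfies a non-trivial identity.
\end{corollary}
\begin{proof}
Along a chain of distinct $k$-element subsets of $[n]$ the sum of the elements strictly increases, and it does so by at most $k(n-k)$ in all. So every chain has at most $d$ members. Given a morphism $\sigma : \Sigma^+ \to \rho_n(\plac{n})$ and a chain $C$, let $\sigma_C$ be the morphism taking each letter $s$ to the $C \times C$ submatrix of $\sigma(s)$. It takes values in $UT_{|C|}(\trop)$, which embeds in $UT_d(\trop)$. Every finite term in the expansion of a matrix product is indexed by an ascending sequence of sets, so $\sigma(w)_{P,Q}$ is the maximum of $\sigma_C(w)_{P,Q}$ over the chains $C$ containing $P$ and $Q$. Hence $\sigma(w) = \sigma(v)$ whenever $w = v$ holds in $UT_d(\trop)$, and Theorem~\ref{thm_main} completes the proof.
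\end{proof}

\section{From Plactic Identities to Tropical Ones}\label{sec_converse}

Let $\phi$ be the diagonal block of $\rho_n$ indexed by the singletons, which is essentially the morphism studied in \cite{Cain, Izhakian19}. By Lemma~\ref{lem_entries}, for $p \leq q$ the entry $\phi(w)_{p,q}$ is the greatest length of a non-decreasing scattered subword of $w$ with letters in $[p,q]$.

We keep the strategy of \cite[Theorem 4.4]{JK}, which is to test an identity on certain matrices in the image of $\phi$. There, membership of the image is proved by solving for the entries of a tableau and verifying a system of inequalities \cite[Lemmas 4.2 and 4.3]{JK}. We write down suitable words instead.

\begin{lemma}\label{lem_words}
For each $K \subseteq [n-1]$ and integer $L \geq 1$ there is a word $t_K$ such that, for all $p \leq q$, the entry $\phi(t_K)_{p,q}$ is $L|K| + L$ if $K$ meets $[p,q-1]$, and is $L|K|$ otherwise.
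\end{lemma}
\begin{proof}
Let $t_k$ be the word $n^L \cdots 2^L 1^L$ with its blocks $(k+1)^L$ and $k^L$ interchanged. Then $\phi(t_k)_{p,q}$ is $2L$ if $p \leq k < q$, and is $L$ for all other $p \leq q$. Let $t_K$ be the product of the $t_k$ for $k \in K$, in \emph{decreasing} order of $k$. A non-decreasing sequence of indices which has stepped from $[k]$ to $[k+1,n]$ cannot later make such a step for a smaller $k$. So in each term of $\phi(t_K)_{p,q}$ at most one factor contributes $2L$, and some term has such a factor exactly when $K$ meets $[p,q-1]$.
\end{proof}

We also need the polynomials of \cite{DJK}. Given words $w, u$ over $\Sigma$ with $|u| = r$, and values $y_{s,i} \in \trop$ for $s \in \Sigma$ and $i \in [r+1]$, put
$$f_u^w(y) \ = \ \max \Big\{ \sum_{s,i} |z_i|_s \, y_{s,i} \ : \ w = z_1 u_1 z_2 \cdots u_r z_{r+1}, \ z_i \in \Sigma^* \Big\},$$
where $0 \cdot (-\infty) = 0$. Let $\sigma : \Sigma^+ \to UT_n(\trop)$ be a morphism. Grouping the terms of a matrix product according to the steps at which the index increases gives, as in \cite[Lemma 5.1]{DJK},
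\begin{equation}\label{eq_paths}
\sigma(w)_{p,q} \ = \ \max_{u, \pi} \Big( \sum_{i=1}^{|u|} \sigma(u_i)_{\pi_i, \pi_{i+1}} + f_u^w(y^\pi) \Big).
\end{equation}
Here $u$ ranges over words of length less than $n$, $\pi$ ranges over sequences $p = \pi_1 < \dots < \pi_{|u|+1} = q$, and $y^\pi_{s,i} = \sigma(s)_{\pi_i,\pi_i}$.

\begin{theorem}[{\cite[Theorem 4.4]{JK}}]\label{thm_converse}
If an identity holds in $\plac{n}$ then it holds in $UT_n(\trop)$.
\end{theorem}
\begin{proof}
Suppose $w = v$ holds in $\plac{n}$. Substituting a generator for $s$ and the identity element for the other letters shows that $|w|_s = |v|_s$ for each $s$. By \eqref{eq_paths}, it is enough to prove $f_u^w(y) = f_u^v(y)$ for every word $u$ of length $r < n$ and every $y$. Both sides are maxima of finitely many linear forms whose coefficients are non-negative and sum to $|w| - r$. So equality for non-negative integer $y$ implies equality for rational $y$ by scaling and translation, and then for all $y$ by taking limits.

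Suppose, then, that the $y_{s,i}$ are integers in $[0,M]$, and put $y_{s,i} = 0$ for $i > r+1$. Choose an integer $L > M|w|$, let $K_s = \{ k \in [r] : u_k = s \}$, and define a morphism $\sigma$ by letting $\sigma(s)$ be the matrix
$$\phi\big( n^{y_{s,n}} \cdots 2^{y_{s,2}} \, 1^{y_{s,1}} \, t_{K_s} \big)$$
with $L|K_s|$ subtracted from every entry. Since $w = v$ holds in the image of $\phi$, and the same total is subtracted on both sides, $\sigma(w) = \sigma(v)$. By Lemma~\ref{lem_words} we have $\sigma(s)_{p,p} = y_{s,p}$, while for $p < q$ the entry $\sigma(s)_{p,q}$ lies in $[L, L+M]$ if $K_s$ meets $[p,q-1]$, and in $[0,M]$ otherwise.

Now expand $\sigma(w)_{1,r+1}$ by \eqref{eq_paths}. The term indexed by $u$ and $(1, \dots, r+1)$ is $c + f_u^w(y)$, where $c = \sum_k \sigma(u_k)_{k,k+1} \geq rL$, so it is either $-\infty$ or at least $rL$. Every other term involves at most $r-1$ entries from $[L,L+M]$, so is at most $(r-1)L + M|w| < rL$. Thus $f_u^w(y)$ is $\sigma(w)_{1,r+1} - c$ if $\sigma(w)_{1,r+1} \geq rL$, and is $-\infty$ otherwise. The same holds for $v$, whence $f_u^w(y) = f_u^v(y)$.
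\end{proof}

For $n = 3$ the number $d$ in Corollary~\ref{cor_ident} is also $3$, so we recover the result \cite[Corollary 4.5]{JK} that $\plac{3}$ and $UT_3(\trop)$ have the same identities.

\end{document}
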